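\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\title[Right approximations via pure subobjects]{Right approximations
via small pure subobjects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{exm}[lem]{Example}
\newtheorem{defn}[lem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Flat}{Flat}
\DeclareMathOperator{\colim}{colim}
\newcommand{\id}{\mathrm{id}}

\def\a{\alpha}
\def\b{\beta}
\def\k{\kappa}
\def\la{\lambda}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\bbX{\mathbb X}
\def\bbZ{\mathbb Z}
\def\bfC{\mathbf C}
\def\bfK{\mathbf K}

\begin{document}

\begin{abstract}
We give a short proof of Krause's theorem on right approximations in
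locally presentable additive categories. The combinatorial theorem of
Bican and El Bashir, on which the original proof rests, is replaced by
a direct argument: one factors out a small pure subobject and lifts
the small pure subobjects of the quotient. Right adjoints between
homotopy categories are obtained as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with a theorem of Krause
\cite[Theorem~2.1]{Kr} which grew out of the solution of the flat
cover conjecture \cite{BEE} and extends a result of El Bashir
\cite{El}. Our purpose is to prove it, in full generality, by a
simpler method.

\begin{thm}\label{th:intro}
Let $\B$ be a full additive subcategory of a locally presentable
additive category $\A$. Assume that $\B$ is closed under filtered
colimits and, for some regular cardinal $\a$, either under $\a$-pure
subobjects or under $\a$-pure quotients. Then right
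$\B$-approximations exist for all objects of $\A$.
\end{thm}

The principal consequence drawn in \cite{Kr} concerns the homotopy
categories of complexes in $\B$ and $\A$.

\begin{thm}\label{th:intro-adj}
Under the same assumptions, the inclusion $\bfK(\B)\to\bfK(\A)$ has a
right adjoint.
\end{thm}

The difficulty in Theorem~\ref{th:intro} is to show that a morphism
$f\colon X\to Y$ vanishes on a non-zero $\a$-pure subobject whenever
$X$ is large compared with $Y$. For modules this is a theorem of Bican
and El Bashir \cite[Theorem~5]{BEE}. Their proof encodes the
purification of a submodule by `formal solutions' and runs a
transfinite induction on partitions of a cardinal. Schmeding \cite{Sc}
has given a detailed account, which includes rings with several
objects. He mentions that the version for Grothendieck categories in
\cite{El} has a different proof; our point of comparison is the
argument of \cite{BEE,Sc}, which is the one that Krause invokes. Krause
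transfers it to $\A$ along an embedding into a module category, and he
treats pure subobjects by means of the theory of accessible
subcategories. The related covering theorems of Holm and J{\o}rgensen
\cite{HJ} and of Positselski and Rosick\'y \cite[\S2]{PR} also quote
this step from \cite{BEE} or \cite{El}. The other route to flat
covers, through filtrations and the small object argument
\cite{SS,Co}, applies to classes closed under transfinite extensions,
and no such condition is available here.

Our argument can be summarised in a few lines. Every object is a
filtered colimit of $\k$-presentable $\a$-pure subobjects, for a
suitable cardinal $\k$. Choose a $\k$-pure subobject $X_0\subseteq X$
of bounded size such that a morphism from a $\k$-presentable object to
$Y$ factors through $X_0$ if it factors through $X$. Then each
$\k$-presentable $\a$-pure subobject of $X/X_0$ lifts to $X$, and the
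lift can be corrected by a morphism to $X_0$ so that $f$ vanishes on
it. Any lift of a pure monomorphism is pure. So either $X=X_0$, or we
have found the desired subobject.

This works directly in $\A$, and the same lifting reduces the case of
pure subobjects to that of pure quotients. The only counting needed is
the L\"owenheim--Skolem argument for small pure subobjects
\cite[Theorem~2.33]{AdRo}. That argument already enters the proof in
\cite{Kr}, through \cite[Corollary~2.36]{AdRo}, and we include it.
Thus Theorem~\ref{th:intro} is derived from the basic facts in the
first chapter of \cite{AdRo} alone. What we believe to be new is the
proof of Proposition~\ref{pr:reduced}; the sources of the remaining
steps are indicated where they occur.

Section~2 contains the proof of Theorem~\ref{th:intro}, and
Theorem~\ref{th:intro-adj} is deduced in Section~3.

\section{Right approximations}

Let $\B$ be a full subcategory of a category $\A$. A \emph{right
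$\B$-approximation} of an object $Y$ is a morphism $X\to Y$ with $X$
in $\B$ such that $\Hom_\A(B,X)\to\Hom_\A(B,Y)$ is surjective for all
$B$ in $\B$. This section is devoted to the following result.

\begin{thm}[{\cite[Theorem~2.1]{Kr}}]\label{th:approx}
Let $\B$ be a full additive subcategory of a locally presentable
additive category $\A$. Assume that $\B$ is closed under filtered
colimits and, for some regular cardinal $\a$, either under $\a$-pure
subobjects or under $\a$-pure quotients. Then right
$\B$-approximations exist for all objects of $\A$.
\end{thm}

We begin with the terminology. For a regular cardinal $\a$, an object
$C$ is \emph{$\a$-presentable} if $\Hom_\A(C,-)$ preserves
$\a$-filtered colimits. A cocomplete category $\A$ is \emph{locally
$\a$-presentable} if these objects have a small skeleton $\A^\a$ and
every object is an $\a$-filtered colimit of objects in $\A^\a$. It is
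\emph{locally presentable} if this holds for some $\a$. We use the
following standard properties of a locally $\a$-presentable category
\cite[Chapter~1]{AdRo}.
\begin{enumerate}
\item[(P1)] For each regular $\b\ge\a$, the category $\A$ is locally
  $\b$-presentable, and the $\b$-presentable objects are closed under
  colimits of diagrams with fewer than $\b$ morphisms.
\item[(P2)] For each object $X$, the category $\A^\a/X$ of morphisms
  $C\to X$ with $C$ in $\A^\a$ is $\a$-filtered, and $X$ is the
  colimit of the forgetful functor $\A^\a/X\to\A$.
\item[(P3)] The category $\Mor\A$ of morphisms and commutative squares
  is locally $\a$-presentable. Its $\a$-presentable objects are the
  morphisms between $\a$-presentable objects.
\item[(P4)] Up to isomorphism, there is only a set of epimorphisms
  with a given domain.
\end{enumerate}

Purity is defined as in \cite{Kr}.

\begin{defn}
A morphism in $\A$ is an \emph{$\a$-pure monomorphism} if it is an
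$\a$-filtered colimit in $\Mor\A$ of split monomorphisms; its domain
is then an \emph{$\a$-pure subobject} of its codomain. Using split
epimorphisms instead, one obtains \emph{$\a$-pure epimorphisms} and
\emph{$\a$-pure quotients}. We call a morphism $f\colon X\to Y$
\emph{$\a$-reduced} if $fu=0$ implies $u=0$ for every $\a$-pure
monomorphism $u\colon U\to X$.
\end{defn}

The next two lemmas are well known; see \cite[2.28--2.33]{AdRo} and
\cite{AR2004}. We prove them to keep the exposition self-contained.

\begin{lem}\label{le:pure}
In a locally $\a$-presentable additive category $\A$ the following
holds.
\begin{enumerate}
\item A morphism $u\colon U\to X$ is an $\a$-pure monomorphism if and
  only if, for each $c\colon C\to C'$ in $\A^\a$, a morphism $a\colon
  C\to U$ factors through $c$ whenever $ua$ does.
\item If a composite $vu$ is an $\a$-pure monomorphism, then so is
  $u$.
\item The cokernel of an $\a$-pure monomorphism is an $\a$-pure
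  epimorphism.
\item If $X\to Z$ is an $\a$-pure epimorphism, then every morphism
  from an $\a$-presentable object to $Z$ lifts to $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use (P3). Let $u$ be $\a$-pure and $ua=bc$. The morphism
$(a,b)\colon c\to u$ in $\Mor\A$ factors through a split monomorphism,
and a retraction of the latter shows that $a$ factors through $c$.
Conversely, write $u$ as an $\a$-filtered colimit of morphisms
$c_i\colon C_i\to C'_i$ in $\A^\a$, and let $u_i\colon U\to X_i$ be
the pushout of $c_i$ along $C_i\to U$. The condition says that $C_i\to
U$ factors through $c_i$, so $u_i$ is a split monomorphism. Since
pushouts commute with colimits, $u=\colim u_i$.

(2) is immediate from (1).

(3) Cokernels commute with colimits, and in an additive category the
cokernel of a split monomorphism is a split epimorphism.

(4) Write $X\to Z$ as an $\a$-filtered colimit of split epimorphisms
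$X_i\to Z_i$. The given morphism factors through some $Z_i$, hence
through $X_i$, and hence through $X$.
\end{proof}

\begin{lem}\label{le:small}
Let $\A$ be locally $\a$-presentable. There are arbitrarily large
regular cardinals $\k$ such that every object $X$ is a $\k$-filtered
colimit of $\k$-presentable objects whose canonical morphisms to $X$
are $\a$-pure monomorphisms.
\end{lem}

\begin{proof}
Take any cardinal $\nu\ge\a$ that bounds the number of morphisms in
$\A^\a$. Set $\mu=2^\nu$ and $\k=\mu^+$, and note that $\mu^\a=\mu$.
Call a full subcategory $J$ of $\A^\a/X$ \emph{closed} if it has at
most $\mu$ objects, is $\a$-filtered, and satisfies the following.
\begin{itemize}
\item[$(*)$] If $x\colon C\to X$ lies in $J$ and factors through a
  morphism $c\colon C\to C'$ of $\A^\a$, then $x=x'c$ for some $x'$ in
  $J$.
\end{itemize}
Any set of at most $\mu$ objects is contained in a closed subcategory.
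Indeed, adjoin a cocone for each diagram of size less than $\a$ on
these objects, and one $x'$ for each pair $(x,c)$ as in $(*)$. This
adds at most $\mu$ objects. Repeat this $\a$ times and take the union,
which is closed because $\a$ is regular.

The closed subcategories therefore form a $\k$-filtered poset with
union $\A^\a/X$. Let $X_J$ denote the colimit of the forgetful functor
$J\to\A$. Then $X=\colim X_J$ by (P2), and each $X_J$ is
$\k$-presentable by (P1).

It remains to verify the condition in Lemma~\ref{le:pure}(1) for
$u\colon X_J\to X$. Suppose that $a\colon C\to X_J$ is given and that
$ua$ factors through $c\colon C\to C'$. As $J$ is $\a$-filtered, we
have $a=\iota_x a_0$, where $\iota_x\colon C_0\to X_J$ is the
canonical morphism belonging to some $x\colon C_0\to X$ in $J$. Let
$c_0$ be the pushout of $c$ along $a_0$. Since $xa_0=ua$ factors
through $c$, the morphism $x$ factors through $c_0$. So $x=x'c_0$ with
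$x'$ in $J$, and $a=\iota_{x'}c_0a_0$ factors through $c$.
\end{proof}

We come to the step that takes the place of the theorem of Bican and
El Bashir. From their argument we retain only the idea of subtracting
two morphisms that have the same composite with $f$.

\begin{prop}\label{pr:reduced}
Let $Y$ be an object of a locally $\a$-presentable additive category
$\A$. Up to isomorphism, there is only a set of $\a$-reduced morphisms
$X\to Y$.
\end{prop}

\begin{proof}
Choose $\k\ge\a$ as in Lemma~\ref{le:small}. Apply the lemma once
more, with $\k$ in place of $\a$, to obtain a regular cardinal
$\la\ge\k$ that exceeds the number of morphisms $D\to Y$ with $D$ in
$\A^\k$. Let $f\colon X\to Y$ be $\a$-reduced. By (P4), it suffices to
find an epimorphism from a $\la$-presentable object to $X$.

For each morphism $D\to Y$ with $D$ in $\A^\k$ that factors through
$f$, choose one lift $D\to X$. There are fewer than $\la$ of these
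lifts, so they all factor through a single $\k$-pure monomorphism
$i\colon X_0\to X$ with $X_0$ $\la$-presentable. Let $q\colon X\to Z$
be the cokernel of $i$.

Consider an $\a$-pure monomorphism $d\colon D\to Z$ with $D$ in
$\A^\k$. By Lemma~\ref{le:pure}(3) and (4), applied to $\k$, we have
$d=qx$ for some $x\colon D\to X$. By the choice of $i$, there is
$x_0\colon D\to X_0$ with $fix_0=fx$. Then $u=x-ix_0$ satisfies
\[qu=d\qquad\text{and}\qquad fu=0.\]
The first equation shows that $u$ is an $\a$-pure monomorphism, by
Lemma~\ref{le:pure}(2). The second then gives $u=0$, since $f$ is
$\a$-reduced. Hence $d=0$.

By the choice of $\k$, the object $Z$ is a colimit whose canonical
morphisms are all of this form. Thus $Z=0$, and $i$ is an epimorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:approx}]
The assumption on $\B$ persists when $\a$ is increased, because
$\b$-filtered colimits are $\a$-filtered for $\b\ge\a$. So we may
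assume that $\A$ is locally $\a$-presentable.

Suppose first that $\B$ is closed under $\a$-pure subobjects, and
choose $\k\ge\a$ as in Lemma~\ref{le:small}. Let $X\to Z$ be a
$\k$-pure epimorphism with $X$ in $\B$. By Lemma~\ref{le:pure}(4) and
(2), each $\k$-presentable $\a$-pure subobject of $Z$ lifts to an
$\a$-pure subobject of $X$, and so lies in $\B$. Being a filtered
colimit of such objects, $Z$ lies in $\B$; compare
\cite[Proposition~13]{AR2004}. Replacing $\a$ by $\k$, we may
therefore assume in either case that $\B$ is closed under $\a$-pure
quotients.

We finish with the maximality argument of \cite{El,Kr}. Let $f\colon
X\to Y$ be a morphism with $X$ in $\B$. Consider the epimorphisms
$p\colon X\to X'$ such that $X'$ lies in $\B$ and $f$ factors through
$p$. By (P4), their isomorphism classes form a set. It contains the
identity, and it is partially ordered by letting $p\le p'$ if $p'$
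factors through $p$. The colimit of a non-empty chain is an upper
bound, since $\B$ is closed under filtered colimits. Zorn's lemma
yields a maximal $p$, and we write $f=gp$. If $u$ is an $\a$-pure
monomorphism with $gu=0$, then $g$ factors through the cokernel
$q\colon X'\to X''$ of $u$, and $X''$ lies in $\B$ by
Lemma~\ref{le:pure}(3). Maximality forces $q$ to be invertible, so
$u=0$. Thus $g$ is $\a$-reduced.

By Proposition~\ref{pr:reduced}, the $\a$-reduced morphisms to $Y$
with domain in $\B$ have a set of representatives $X_i\to Y$, and we
have just seen that every $f$ factors through one of them. The
coproduct $\coprod_i X_i$ is a filtered colimit of finite direct sums
and so belongs to $\B$. Hence $\coprod_i X_i\to Y$ is a right
$\B$-approximation.
\end{proof}

\begin{rem}
Lemma~\ref{le:small} and (P1)--(P4) hold without additivity, whereas
the theorem does not. For a familiar example, take the category of
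sets with a binary relation. The irreflexive relations are closed
under subobjects, coproducts, and filtered colimits. A right
approximation of the terminal object would receive a morphism from
$(S,\neq)$ for every set $S$. This is impossible, since these
morphisms are injective. So the substance of the theorem lies in
Proposition~\ref{pr:reduced}, where additivity provides the cokernel
$q$ and the difference $x-ix_0$.
\end{rem}

\section{Right adjoints}

In this section we pass from approximations to adjoints. For an
additive category $\A$, write $\bfC(\A)$ for the category of cochain
complexes and $\bfK(\A)$ for its homotopy category. The deduction is
the one in \cite{Kr}. Its last part is an argument of Neeman
\cite[Proposition~1.4]{Ne2010}, which we spell out.

\begin{thm}[{\cite[Theorem~3.3]{Kr}}]\label{th:adj}
For $\A$ and $\B$ as in Theorem~\ref{th:approx}, the inclusion
$\bfK(\B)\to\bfK(\A)$ has a right adjoint.
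\end{thm}

\begin{proof}
As before, let $\A$ be locally $\a$-presentable. The category
$\bfC(\A)$ is cocomplete, with colimits formed in each degree. For $C$
in $\A^\a$ and $n\in\bbZ$, the complex $C\xrightarrow{\id}C$ in
degrees $n$ and $n+1$ represents the functor $X\mapsto\Hom_\A(C,X^n)$.
These complexes therefore form a strong generator consisting of
$\a$-presentable objects, which makes $\bfC(\A)$ locally
$\a$-presentable \cite[Theorem~1.20]{AdRo}. The subcategory $\bfC(\B)$
inherits the closure properties of $\B$, because $X\mapsto X^n$
preserves colimits and split morphisms. By Theorem~\ref{th:approx},
every complex $Y$ has a right $\bfC(\B)$-approximation $f\colon X\to
Y$. This is also a right $\bfK(\B)$-approximation.

From now on we work in $\bfK(\A)$. Complete $f$ to an exact triangle
$N\to X\to Y\to N[1]$, and let $w\colon X'\to X$ be the composite of a
right $\bfK(\B)$-approximation $X'\to N$ with $N\to X$. A morphism
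$x\colon B\to X$ in $\bfK(\B)$ satisfies $fx=0$ if and only if it
factors through $w$. Let $p\colon X\to X''$ be the morphism to the
mapping cone of $w$. Then $f=gp$ for some $g$, and $g=fs$ for some $s$
since $X''$ lies in $\bfK(\B)$. The endomorphism $e=sp$ of $X$
satisfies $fe=f$ and $ew=0$. Consequently
\[fx=0\iff ex=0\qquad\text{for all $x\colon B\to X$ in $\bfK(\B)$.}\]
Taking $x=\id_X-e$ shows that $e$ is idempotent. Idempotents split in
every triangulated category with countable coproducts
\cite[Proposition~1.6.8]{Ne}, so $e$ has an image $E$ in $\bfK(\B)$.
For all $B$ in $\bfK(\B)$, the map
$\Hom_{\bfK(\A)}(B,E)\to\Hom_{\bfK(\A)}(B,Y)$ induced by $f$ is
surjective because $fe=f$, and it is injective by the displayed
equivalence. Thus $Y\mapsto E$ defines a right adjoint.
\end{proof}

We close with the application to sheaves that is given in \cite{Kr}.

\begin{exm}
The quasi-coherent sheaves on a scheme $\bbX$ form a Grothendieck
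category $\Qcoh\bbX$, which is in particular locally presentable. The
subcategory $\Flat\bbX$ of flat sheaves is closed under filtered
colimits and $\aleph_0$-pure subobjects, as one sees on stalks. Hence
right $\Flat\bbX$-approximations exist, and
$\bfK(\Flat\bbX)\to\bfK(\Qcoh\bbX)$ has a right adjoint.
\end{exm}

\end{document}
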